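\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\def\kk{\Bbbk}
\def\ZZ{\mathbb{Z}}
\def\ot{\otimes}
\def\vps{\varepsilon}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\GK{\operatorname{GKdim}}
\def\id{\operatorname{id}}

\begin{document}
\title[Growth of Calabi-Yau Hopf algebras]{\bf The growth of Calabi-Yau Hopf algebras of dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf domain over an algebraically closed field of characteristic zero such that $H\ot H^{op}$ is Noetherian and $\Ext^1_H(\kk,\kk)\neq0$. If $H$ is AS-Gorenstein of dimension two, we show that it has Gelfand-Kirillov dimension two, so that it belongs to the list of Goodearl and Zhang. If $H$ is twisted Calabi-Yau of dimension three, we show that it has polynomial growth, or is the group algebra of $\ZZ^2\rtimes_M\ZZ$ for a hyperbolic matrix $M$, or is fibred over a two-dimensional twisted Calabi-Yau Hopf subalgebra with idempotent augmentation ideal. The last case cannot occur when finitely generated projective $H$-modules are stably free. No assumption is made on the coradical of $H$.
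\end{abstract}

\maketitle

\section*{Introduction}

A Noetherian Hopf algebra is twisted Calabi-Yau (CY) exactly when it is Artin-Schelter (AS) regular \cite{bz,rrz}. Once a Hopf algebra is presented as a smash product, there are good tests for the CY property. He, Van Oystaeyen and Zhang \cite{hvz} used such a test to classify cocommutative CY Hopf algebras of dimension at most three. Yu and Zhang \cite{yuz} gave tests for the bosonization of a braided Hopf algebra over a semisimple Hopf algebra. For a classification beyond these cases one has to go in the opposite direction, and recover the structure of a Hopf algebra from its homological dimension alone.

The general classification results in low dimension start from a bound on growth instead. In particular, Goodearl and Zhang \cite{gz} listed the Noetherian Hopf domains of Gelfand-Kirillov (GK) dimension two which satisfy
\begin{equation}\tag{$\natural$}
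\Ext^1_H(\kk,\kk)\neq0 .
\end{equation}
This condition says that $H$ has infinitely many one-dimensional representations. Homological dimension does not bound growth in general. If $M\in GL_2(\ZZ)$ is \emph{hyperbolic}, that is, has an eigenvalue off the unit circle, then the group algebra of $\ZZ^2\rtimes_M\ZZ$ is a Noetherian twisted CY domain of dimension three and has exponential growth. One may ask whether there are quantum examples of the same kind.

We study this question for Hopf domains $H$ which satisfy $(\natural)$ and whose enveloping algebra $H^e$ is Noetherian. The latter condition holds, for instance, for enveloping algebras of finite dimensional Lie algebras, for group algebras of polycyclic groups and for $\mathcal O_q(SL_n)$. We prove that if $H$ is AS-Gorenstein of dimension two, then $\GK H=2$ (Theorem \ref{two}). Thus the list in \cite{gz} is also a classification by homological dimension. If $H$ is twisted CY of dimension three, we prove (Theorem \ref{three}) that one of the following holds:
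\begin{enumerate}
\item[(i)] $H$ is affine of finite GK dimension;
\item[(ii)] $H\cong\kk[\ZZ^2\rtimes_M\ZZ]$ with $M$ hyperbolic;
\item[(iii)] $H$ is fibred (Definition \ref{fibred}) over a twisted CY Hopf subalgebra of dimension two which fails $(\natural)$.
\end{enumerate}
Case (iii) is impossible if finitely generated projective $H$-modules are stably free. Under that assumption the group algebras in (ii) are the only examples whose growth is not polynomial (Corollary \ref{free}).

These results are partial in several respects. We assume the AS-Gorenstein property, so the question of Brown and Goodearl, whether every Noetherian Hopf algebra has it \cite{br}, is left open. We know no example of (iii) but cannot exclude it. Three-dimensional Hopf algebras which fail $(\natural)$, such as $U(\mathfrak{sl}_2)$, are not treated.

The proofs take place in the quotient division algebra of $H$. The homological study of a division algebra $D$ with $D^e$ Noetherian goes back to Yekutieli and Zhang \cite{yez}; see also \cite{lt}. The gradings and derivations supplied by $(\natural)$ are those used in \cite{gz}. There they are combined with growth estimates, and here we use duality in place of growth. The models in group theory are Stallings' fibration theorem \cite{sta} and the theorem of Eckmann and M\"uller \cite{em} on Poincar\'e duality groups of dimension two with positive first Betti number.

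Section 1 collects definitions and known results. In Section 2 we show that duality descends along Ore extensions of division algebras, and we determine the division algebras with duality of dimension at most one. In Section 3 we prove a dichotomy for Hopf domains satisfying $(\natural)$, valid in every dimension. The main theorems are proved in Section 4.

The base field $\kk$ is algebraically closed of characteristic zero.

\section{Preliminaries}

We write $\ot$ for $\ot_\kk$ and $A^e$ for $A\ot A^{op}$. Noetherian means left and right Noetherian. If $A^e$ is Noetherian then so is $A$, because $A^e$ is free over $A$ on each side. The quotient division algebra of a Noetherian domain $A$ is denoted by $Q(A)$. For a Hopf algebra $H$ we use Sweedler's notation without the summation sign, and we put $H^+=\ker\vps$.

\subsection{Duality for division algebras}
For an algebra $A$, put
$$U^i(A)=\Ext^i_{A^e}(A,A\ot A),$$
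where $A\ot A$ carries the outer bimodule structure. Right multiplication on the first factor and left multiplication on the second make $U^i(A)$ an $A$-bimodule. We call these the \emph{inner} actions.

\begin{defn}
A division algebra $D$ has \emph{duality of dimension $d$} if $D^e$ is Noetherian, $U^i(D)=0$ for $i\neq d$, and $U^d(D)$ is one-dimensional over $D$ on each side.
\end{defn}

If $D^e$ is Noetherian and $K$ is a division subalgebra of $D$, then $K^e$ is Noetherian, since $D^e$ is free over $K^e$ on each side.

\begin{lem}\label{loc}
Let $A$ be a domain with $A^e$ Noetherian, and suppose that every $U^i(A)$ is free as a left and as a right $A$-module. Then $Q=Q(A)$ has duality of dimension $d$ if and only if $U^i(A)=0$ for $i\neq d$ and $U^d(A)$ has rank one on each side.
\end{lem}
\begin{proof}
The algebra $Q^e$ is an Ore localization of $A^e$, so it is Noetherian and flat over $A^e$. Localizing a resolution of $A$ by finitely generated free bimodules gives
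$$U^i(Q)\cong Q\ot_AU^i(A)\ot_AQ.$$
Put $U=U^i(A)$. Since $U$ is torsion-free on both sides, $U\ot_AQ$ is torsion-free as a left $A$-module. Hence it embeds in $U^i(Q)$, and the right rank of $U$ is at most the right dimension of $U^i(Q)$. The same holds on the left. As $U=0$ implies $U^i(Q)=0$, the condition is necessary.

Conversely, suppose that $U$ has right rank one. A nonzero element of $A$ acts injectively, hence bijectively, on the one-dimensional right $Q$-space $U\ot_AQ$. So $U^i(Q)=U\ot_AQ$ has right dimension one. The left side is similar.
\end{proof}

\subsection{AS-Gorenstein Hopf algebras}
Let $H$ be a Noetherian Hopf algebra. Its antipode $S$ is bijective \cite[Thm. 6.1]{sc}. It is \emph{AS-Gorenstein of dimension $d$} if ${}_HH$ has injective dimension $d$, and $\Ext^i_H(\kk,H)$ is zero for $i\neq d$ and one-dimensional for $i=d$. The right-hand conditions then follow by applying $S$. It is \emph{AS-regular} if it also has finite global dimension. The global dimension of $H$ equals the projective dimension of $\kk$ \cite{ll}.

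An algebra $A$ is \emph{twisted CY of dimension $d$} if it has a finite resolution by finitely generated projective bimodules, $U^i(A)=0$ for $i\neq d$, and $U^d(A)\cong A_\mu$ for some automorphism $\mu$. It is \emph{CY} if one can take $\mu=\id$. A Noetherian Hopf algebra is twisted CY of dimension $d$ if and only if it is AS-regular of dimension $d$ \cite[Lemma 1.3]{rrz}.

The next lemma is essentially contained in \cite{bz}.

\begin{lem}\label{hopf}
Let $H$ be a Hopf domain with $H^e$ Noetherian. Then $Q(H)$ has duality of dimension $d$ if and only if $\Ext^i_H(\kk,H)$ is zero for $i\neq d$ and one-dimensional for $i=d$.
\end{lem}
\begin{proof}
By \cite[Lemma 2.4]{bz}, $U^i(H)\cong\Ext^i_H(\kk,N)$, where $N$ is $H\ot H$ with the action $h\cdot(a\ot b)=h_1a\ot bS(h_2)$. Let $F$ be $H\ot H$ with $H$ acting on the first factor only. The maps
$$h\ot b\mapsto h_1\ot bS(h_2),\qquad h\ot a\mapsto h_1a\ot S(h_2)$$
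are $H$-linear bijections $F\to N$. Their inverses are $a\ot b\mapsto a_1\ot bS^2(a_2)$ and $c\ot S(h)\mapsto h_2\ot S^{-1}(h_1)c$. The first map carries left multiplication on the second factor of $F$ to the inner left action. The second carries right multiplication on that factor to the inner right action.

Since $H$ is Noetherian, $\Ext^i_H(\kk,F)=\Ext^i_H(\kk,H)\ot H$. Thus $U^i(H)$ is free of rank $\dim\Ext^i_H(\kk,H)$ on each side, and Lemma \ref{loc} applies.
\end{proof}

\subsection{Growth}
We use two standard facts on GK dimension \cite{kl}. If $R$ is affine and $\delta$ is a derivation, then $\GK R[x;\delta]=\GK R+1$. If an automorphism $\sigma$ of $R$ stabilizes a finite dimensional generating subspace, then $\GK R[t^{\pm1};\sigma]=\GK R+1$. We also need the following form of the classification of Goodearl and Zhang.

\begin{thm}\label{GZ}\cite{gz}
A Noetherian Hopf domain of GK dimension two which satisfies $(\natural)$ is isomorphic to one of the following:
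\begin{enumerate}
\item[(a)] the group algebra of $\ZZ^2$ or of the Klein bottle group $\ZZ\rtimes\ZZ$;
\item[(b)] the enveloping algebra of a two-dimensional Lie algebra;
\item[(c)] one of the Hopf algebras $A(n,q)$ and $C(n)$ of \cite{gz}, each of which is an Ore extension $\kk[g^{\pm1}][z;\tau,\delta]$ with $g$ group-like and $\Delta(z)=z\ot g^a+g^b\ot z$ for some $a,b\in\ZZ$;
\item[(d)] one of the Hopf algebras $B(n,p_0,\dots,p_s,q)$ of \cite{gz}, which have infinite global dimension.
\end{enumerate}
\end{thm}

\section{Division algebras with duality}

The twisted CY property passes from an algebra to its Ore extensions \cite{lww}. We need a converse for quotient division algebras.

\begin{prop}\label{descent}
Let $K$ be a division algebra and let $A$ be $K[x;\delta]$ or $K[t^{\pm1};\sigma]$. If $Q(A)$ has duality of dimension $d$, then $d\geqslant1$ and $K$ has duality of dimension $d-1$.
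\end{prop}
\begin{proof}
The algebra $K^e$ is Noetherian because $K\subseteq Q(A)$. So $A^e$ is Noetherian by the Hilbert basis theorem.

Suppose first that $A=K[x;\delta]$. For an $A$-bimodule $N$, let $\theta_n$ be the endomorphism of $\Ext^n_{K^e}(K,N)$ given on Hochschild cochains by
$$(\theta_nf)(a_1,\dots,a_n)=[x,f(a_1,\dots,a_n)]-\sum_j f(a_1,\dots,\delta(a_j),\dots,a_n).$$
The Hochschild-Serre spectral sequence of the smash product $A=K\#\kk[x]$ \cite{st} has two columns. It gives exact sequences, natural in $N$,
\begin{equation}\label{hs}
0\to\operatorname{coker}\theta_{n-1}\to\Ext^n_{A^e}(A,N)\to\ker\theta_n\to0 .
\end{equation}
Take $N=A\ot A=\bigoplus_{i,j\geqslant0}Kx^i\ot x^jK$. Each summand is isomorphic to $K\ot K$ as a $K$-bimodule. Since $K^e$ is Noetherian,
$$\Ext^n_{K^e}(K,N)=\bigoplus_{i,j}U_{ij},$$
where each $U_{ij}$ is a copy of $U=U^n(K)$. Write $u_{ij}$ for the copy of $u\in U$. From $xa=ax+\delta(a)$ we obtain
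$$\theta_n(u_{ij})=u_{i+1,j}-u_{i,j+1}+\eta(u)_{ij}$$
for a linear endomorphism $\eta$ of $U$. It follows that $\theta_n$ is injective, and that each of the subspaces
$$\bigoplus_iU_{i0}\cong U\ot_KA,\qquad \bigoplus_jU_{0j}\cong A\ot_KU$$
maps bijectively onto its cokernel. The first is a submodule for the inner right action, and the second is a submodule for the inner left action. By (\ref{hs}), $U^0(A)=0$, and $U^{n+1}(A)$ is free on each side, with ranks equal to the corresponding dimensions of $U^n(K)$. Lemma \ref{loc} now gives the result.

For $A=K[t^{\pm1};\sigma]$, the sequence (\ref{hs}) holds with
$$(\theta_nf)(a_1,\dots,a_n)=tf(\sigma^{-1}a_1,\dots,\sigma^{-1}a_n)t^{-1}-f(a_1,\dots,a_n).$$
Now $A\ot A=\bigoplus_{i,j\in\ZZ}Kt^i\ot t^jK$ and $\theta_n(u_{ij})=\eta(u)_{i+1,j-1}-u_{ij}$, where $\eta$ is bijective. The rest of the argument is unchanged.
\end{proof}

The following is an analogue of the fact that a group with two ends is virtually cyclic.

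\begin{prop}\label{curve}
Let $K$ be a division algebra with duality of dimension $d$. If $d=0$, then $K=\kk$. If $d=1$, then $K$ is the function field of an algebraic curve over $\kk$.
\end{prop}
\begin{proof}
We begin with an observation. Let $L$ be a subfield of $K$ containing $\kk$, and suppose that $0\neq\beta\in K\ot_LK$ satisfies $K\beta\subseteq\beta K$. Write $\beta=\sum_{i=1}^nu_i\ot v_i$ with $u_1\neq0$ and with the $v_i$ left linearly independent over $L$. Comparing first factors gives $Ku_1\subseteq\sum_iu_iL$. Hence $K$ is finite dimensional as a right $L$-space.

If $d=0$, apply this to $L=\kk$ and a nonzero element of $U^0(K)$. We find that $K$ is finite dimensional, so $K=\kk$.

Let $d=1$. Then $K\neq\kk$. Choose $a\in K\setminus\kk$ and put $L=\kk(a)$; the element $a$ is transcendental. Elements of $U^1(K)$ are classes of derivations $\partial:K\to K\ot K$. Evaluation at $a$, followed by the flip, defines a map of $K$-bimodules
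$$\rho:U^1(K)\to(K\ot K)/[a,K\ot K]\cong K\ot_LK .$$
We claim that $\rho$ is injective.

Let $Z$ be the centre of $K$. As $K$ is central simple over $Z$, every nonzero ideal of $K^e$ meets $Z\ot Z$. This ring is a domain because $\kk$ is algebraically closed. So $K^e$ is prime Noetherian, and its regular elements satisfy the Ore condition. The element $\alpha=a\ot1-1\ot a$ is regular, since $K^e$ is free on each side over the domain $L\ot L$.

A class in $\ker\rho$ is represented by a derivation with $\partial(a)=0$. Let $\Omega$ be the kernel of the multiplication $K^e\to K$. Then $\partial$ corresponds to the left $K^e$-linear map $f:\Omega\to K^e$ with $f(c\ot1-1\ot c)=\partial(c)$, and $f(\alpha)=0$. Given $\omega\in\Omega$, choose $r,s\in K^e$ with $s$ regular and $s\omega=r\alpha$. Then $sf(\omega)=0$, so $f(\omega)=0$. This proves the claim.

Thus $K\ot_LK$ has a sub-bimodule which is one-dimensional on each side. By the observation, $K$ is finite dimensional over $L$, and it embeds in a matrix algebra over $L$. So $K$ is finite dimensional over $Z$, and $Z$ has transcendence degree one. By Tsen's theorem $K=Z$. Therefore $K$ is a finite field extension of $\kk(a)$.
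\end{proof}

\begin{lem}\label{growth}
Let $K$ be the function field of a curve.
\begin{enumerate}
\item[(a)] A crossed product $B=K*\ZZ^r$ has $\GK B\leqslant2r+2$.
\item[(b)] If $B=K[x_1;\delta_1][x_2;\delta_2]$ with $\delta_2(K)\subseteq K$ and $\delta_2(x_1)\in K$, then $\GK B\leqslant3$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $t_1,\dots,t_r$ be homogeneous units whose degrees form the standard basis. Since $K$ is commutative, conjugation by them defines an action $\alpha\mapsto\sigma^\alpha$ of $\ZZ^r$ on $K$, and hence on divisors of the smooth projective model of $K$. Put $|\alpha|=\sum|\alpha_i|$.

Every affine subalgebra of $B$ lies in one generated by the $t_i^{\pm1}$ and a finite set $F\subset K^\times$. We may assume that $F$ contains all group commutators of the elements $t_i^{\pm1}$. In a word of length at most $n$ in these generators, at most $n^2$ transpositions put the $t_i^{\pm1}$ in order, and each produces one factor from $F$. So the word equals $ft_1^{\beta_1}\cdots t_r^{\beta_r}$, where $|\beta|\leqslant n$ and $f$ is a product of at most $n^2+n$ functions $\sigma^\alpha(f')$ with $f'\in F$ and $|\alpha|\leqslant n$.

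Let $E$ be the sum of the polar divisors of the elements of $F$. The poles of $f$ are bounded by the divisor $(n^2+n)\sum_{|\alpha|\leqslant n}\sigma^\alpha(E)$, which has degree $O(n^{r+2})$. The functions with poles bounded by an effective divisor of degree $m$ form a space of dimension at most $m+1$. There are $O(n^r)$ choices of $\beta$, so the words span a space of dimension $O(n^{2r+2})$.

(b) Any finite subset of $K$ lies in an affine subalgebra $C$ which has fraction field $K$ and contains $\delta_2(x_1)$. After inverting one element, $C$ is stable under $\delta_1$ and $\delta_2$. So $B$ is a directed union of algebras $C[x_1;\delta_1][x_2;\delta_2]$, each of GK dimension three.
\end{proof}

For a domain graded by a free abelian group of finite rank, the \emph{rank} of the grading is the rank of the subgroup generated by the degrees of the nonzero homogeneous elements.

\begin{thm}\label{graded}
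Let $A$ be a Noetherian domain with a grading of rank $r$, and suppose that $Q(A)$ has duality of dimension $d$. Then $r\leqslant d$. If $r=d$, then $\GK A=d$. If $r=d-1$, then $\GK A\leqslant2d$.
\end{thm}
\begin{proof}
The nonzero homogeneous elements form an Ore set. The localization is a crossed product $K*\ZZ^r$, where $K$ is a division algebra. Thus $Q(A)$ is obtained from $K$ in $r$ steps, each of which forms a skew Laurent extension and passes to its quotient division algebra. By Proposition \ref{descent}, $r\leqslant d$ and $K$ has duality of dimension $d-r$.

If $r=d$, then $K=\kk$ by Proposition \ref{curve}, so $\GK A\leqslant d$. Equality holds because $A$ has $d$ homogeneous elements with independent degrees. If $r=d-1$, apply Proposition \ref{curve} and Lemma \ref{growth}(a).
\end{proof}

This applies to bosonizations in every dimension. The braided Hopf algebra need not be connected or $\mathbb N$-graded.

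\begin{cor}
Let $\Gamma=\ZZ^m$, let $R=\bigoplus_{g\in\Gamma}R_g$ be a braided Hopf algebra in ${}^\Gamma_\Gamma\mathcal{YD}$, and let $s$ be the rank of this grading. Suppose that $H=R\#\kk\Gamma$ is an AS-Gorenstein domain of dimension $d$ with $H^e$ Noetherian. Then $m+s\leqslant d$. If $m+s\geqslant d-1$, then $H$ has finite GK dimension.
\end{cor}
\begin{proof}
Giving $R_g\#h$ the degree $(g,h)$ defines a grading of $H$ of rank $m+s$. Apply Lemma \ref{hopf} and Theorem \ref{graded}.
\end{proof}

\section{Hopf domains with infinitely many characters}

\begin{defn}\label{fibred}
A Hopf algebra $H$ is \emph{fibred} over a Hopf subalgebra $R$ if either
\begin{enumerate}
\item[(a)] $H=\bigoplus_{i\in\ZZ}H_i$ is a strongly graded algebra, each $H_i$ is a subcoalgebra, $S(H_i)\subseteq H_{-i}$, and $H_0=R$; or
\item[(b)] $H=R[x;\delta]$ for a derivation $\delta$ of $R$.
\end{enumerate}
\end{defn}

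\begin{prop}\label{dich}
Let $H$ be a Noetherian Hopf domain satisfying $(\natural)$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $H$ is fibred over a Hopf subalgebra;
\item[(ii)] $H$ has a grading of rank two;
\item[(iii)] $\GK H\geqslant2$, and $H\subseteq K[x_1;\delta_1][x_2;\delta_2]\subseteq Q(H)$ for a division algebra $K$, with $\delta_2(K)\subseteq K$ and $\delta_2(x_1)\in K$.
\end{enumerate}
\end{prop}
\begin{proof}
The abelianization of $H$ is a commutative Noetherian Hopf algebra, so it is affine \cite{mo}. It is therefore the coordinate ring of an algebraic group $G$. The Lie algebra of $G$ is $(H^+/(H^+)^2)^*\cong\Ext^1_H(\kk,\kk)$, so $\dim G>0$. Thus $G$ has a closed subgroup isomorphic to $\mathbb G_m$ or $\mathbb G_a$. This gives a surjective Hopf algebra map $\pi$ from $H$ to $\kk[s^{\pm1}]$ with $s$ group-like, or to $\kk[s]$ with $s$ primitive.

\emph{The multiplicative case.} The two coactions of $\kk[s^{\pm1}]$ give an algebra grading $H=\bigoplus H_{ij}$, where
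$$H_{ij}=\{h\mid\pi(h_1)\ot h_2=s^i\ot h,\ \ h_1\ot\pi(h_2)=h\ot s^j\}.$$
If it has rank two we are in case (ii), so assume that it does not. We have $\pi(H_{ij})\subseteq\kk s^i\cap\kk s^j$. As $\pi$ is onto, some $h\in H_{11}$ has $\pi(h)=s$, and so $\vps(h)=1$. Hence $H_{ij}=0$ for $i\neq j$.

Put $H_i=H_{ii}$. This is both $\bigoplus_jH_{ij}$, which is a right coideal, and $\bigoplus_jH_{ji}$, which is a left coideal. So it is a subcoalgebra. Also $S(H_i)\subseteq H_{-i}$, so $H_0$ is a Hopf subalgebra. Finally $1=h_1S(h_2)=S(h_1)h_2$ lies in $H_1H_{-1}$ and in $H_{-1}H_1$. So the grading is strong, and (i) holds.

\emph{The additive case.} Let $\xi(h)$ be the coefficient of $s$ in $\pi(h)$, and put
$$D_1(h)=h_1\xi(h_2),\qquad D_2(h)=\xi(h_1)h_2 .$$
These are commuting, nonzero, locally nilpotent derivations of $H$. They satisfy
$$\Delta D_1=(\id\ot D_1)\Delta,\quad\Delta D_2=(D_2\ot\id)\Delta,\quad D_1S=-SD_2,\quad D_2S=-SD_1 .$$
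We shall use the following fact, which is proved by induction on the order of nilpotence. If $D$ is a locally nilpotent derivation of an algebra $A$ and $D(x)=1$, then $A=(\ker D)[x;\delta]$, and $D$ is surjective. Put $R=\ker D_1$.

Suppose that $D_2(R)=0$. The antipode interchanges $\ker D_1$ and $\ker D_2$, so these kernels are equal. The identities above then show that $R$ is a Hopf subalgebra. The space $P=D_1(\ker D_1^2)$ is a nonzero ideal of $R$, and
$$\Delta(P)\subseteq(H\ot P)\cap(R\ot R)=R\ot P .$$
Since $p=p_1\vps(p_2)$ for $p\in P$, the counit does not vanish on $P$. If $p\in P$ has $\vps(p)=1$, then $1=S(p_1)p_2\in P$. So $D_1(x)=1$ for some $x\in H$, and $H=R[x;\delta]$. Thus (i) holds.

Suppose now that $D_2(R)\neq0$. Choose $r\in R$ with $D_2(r)\neq0$, and $h\in H$ with $0\neq D_1(h)\in R$. The orders of nilpotence for $D_1$ and $D_2$ define degree functions on the domain $H$. They show that the elements $r^ih^j$ are linearly independent, so $\GK H\geqslant2$.

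Extend $D_1$ and $D_2$ to $Q(H)$. Let $A$ be the subalgebra of elements killed by a power of $D_1$ and by a power of $D_2$. It contains $H$. Put $A_1=A\cap\ker D_1$ and $K=A_1\cap\ker D_2$. Then $K$ is the common kernel of two derivations of $Q(H)$, so it is a division algebra. Since $D_2$ is nonzero on $A_1$, its image contains a nonzero element of $K$. Hence $D_2(x_1)=1$ for some $x_1\in A_1$. So $A_1=K[x_1;\delta_1]$, and $D_2$ is surjective on $A_1$.

Applying a suitable power of $D_2$ to $h$, and multiplying by an element of $K$, we obtain $y\in A$ with $D_1(y)=1$. Then $D_2(y)\in A_1$. Subtracting an element of $A_1$ from $y$ gives $x_2\in A$ with $D_1(x_2)=1$ and $D_2(x_2)=0$. Therefore $A=A_1[x_2;\delta_2]$. Both $D_1$ and $D_2$ kill $[x_2,K]$ and $[x_2,x_1]$, so (iii) holds.
\end{proof}

\begin{lem}\label{fibre}
Let $H$ be an AS-Gorenstein Hopf domain of dimension $d$ with $H^e$ Noetherian, fibred over $R$. Then $R^e$ is Noetherian and $Q(R)$ has duality of dimension $d-1$. If $H$ is twisted CY, then $R$ is twisted CY of dimension $d-1$.
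\end{lem}
\begin{proof}
In the graded case $R^e$ is the degree zero part of the $\ZZ^2$-graded algebra $H^e$. In the other case $H^e$ is free over $R^e$ on each side. So $R^e$ is Noetherian. Inverting the nonzero elements of $R$ turns $H$ into $Q(R)[t^{\pm1};\sigma]$ or $Q(R)[x;\delta]$, and Proposition \ref{descent} gives the first assertion.

In both cases $H$ is projective over $R$. If $H$ is twisted CY, it follows that $\kk$ has finite projective dimension over $R$, so $R$ has finite global dimension. By Lemma \ref{hopf}, $R$ is AS-regular of dimension $d-1$.
\end{proof}

\begin{lem}\label{grouplike}
Let $H$ be a Hopf domain which is fibred over $R$ as in Definition \ref{fibred}(a). If $R$ is pointed, then $H=R[t^{\pm1};\sigma]$, where $t$ is group-like and $\sigma$ is a Hopf algebra automorphism of $R$.
\end{lem}
\begin{proof}
It suffices to find a group-like element in $H_1$. Let $W$ be a simple right subcomodule of $H_1$, and let $u\in\End(W)\ot H_1$ be its coefficient matrix. Then $u^{-1}=(\id\ot S)(u)$ has entries in $H_{-1}$. So
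$$\rho(a)=u(a\ot1)u^{-1}$$
makes $\End(W)$ a right $R$-comodule algebra.

Suppose that $\dim W>1$. As $R$ is pointed, $\End(W)/\kk1$ has a one-dimensional subcomodule. So there is a non-scalar $a\in\End(W)$ with
$$\rho(a)=a\ot g+1\ot z,$$
where $g\in R$ is group-like and $z\in R^+$. Let $f$ be the minimal polynomial of $a$, and let $\lambda$ be a root of $f$. Apply the character $a\mapsto\lambda$ of $\kk[a]$ to the equation $f(\rho(a))=0$. This gives $f(\lambda g+z)=0$. Since $R$ is a domain, $\lambda g+z$ is a scalar, and the counit shows that this scalar is $\lambda$.

Hence $b=a-\lambda$ satisfies $\rho(b)=b\ot g$, that is, $u(b\ot1)=(b\ot g)u$. It follows that $\ker b$ is a subcomodule of $W$. It is nonzero and proper, which is a contradiction. So $\dim W=1$, and $W$ is spanned by a group-like element.
\end{proof}

\section{Hopf domains of dimension two and three}

\begin{thm}\label{two}
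Let $H$ be a Hopf domain with $H^e$ Noetherian which satisfies $(\natural)$. If $H$ is AS-Gorenstein of dimension two, then $\GK H=2$. Consequently $H$ is one of the Hopf algebras in Theorem \ref{GZ}.
\end{thm}
\begin{proof}
By Lemma \ref{hopf}, $Q(H)$ has duality of dimension two. We go through the cases of Proposition \ref{dich}. Case (ii) is covered by Theorem \ref{graded}. In case (iii), two applications of Proposition \ref{descent} show that $K$ has duality of dimension zero. So $K=\kk$, and $\GK H=2$.

Suppose that $H$ is fibred over $R$. By Lemma \ref{fibre} and Proposition \ref{curve}, $R$ is a commutative Noetherian Hopf domain of transcendence degree one. So $R$ is $\kk[y]$ with $y$ primitive, or $\kk[y^{\pm1}]$ with $y$ group-like. If $H=R[x;\delta]$, then $\GK H=2$. Otherwise $H=R[t^{\pm1};\sigma]$ as in Lemma \ref{grouplike}. The Hopf automorphism $\sigma$ stabilizes $\kk y$ in the first case and $\kk y+\kk y^{-1}$ in the second. So again $\GK H=2$.
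\end{proof}

We can now prove the main result.

\begin{thm}\label{three}
Let $H$ be a Hopf domain with $H^e$ Noetherian which satisfies $(\natural)$. If $H$ is twisted CY of dimension three, then one of the following holds:
\begin{enumerate}
\item[(i)] $H$ is affine and $\GK H\leqslant6$;
\item[(ii)] $H\cong\kk[\ZZ^2\rtimes_M\ZZ]$ as a Hopf algebra, for a hyperbolic $M\in GL_2(\ZZ)$;
\item[(iii)] $H$ is fibred over a Hopf subalgebra $R$ which is twisted CY of dimension two and has $R^+=(R^+)^2$.
\end{enumerate}
\end{thm}
\begin{proof}
A Noetherian Hopf algebra of finite GK dimension is affine \cite[Cor. 0.3]{htwz}. So for (i) it is enough to bound the GK dimension.

By Lemma \ref{hopf}, $Q(H)$ has duality of dimension three. In case (ii) of Proposition \ref{dich}, Theorem \ref{graded} gives $\GK H\leqslant6$. In case (iii) of that proposition, $K$ has duality of dimension one by Proposition \ref{descent}. Then Proposition \ref{curve} and Lemma \ref{growth}(b) give $\GK H\leqslant3$.

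So we may assume that $H$ is fibred over $R$. By Lemma \ref{fibre}, $R$ is twisted CY of dimension two and $R^e$ is Noetherian. If $R$ fails $(\natural)$, then (iii) holds. Otherwise Theorem \ref{two} shows that $R$ is of type (a), (b) or (c) in Theorem \ref{GZ}. In particular $R$ is affine and pointed. If $H=R[x;\delta]$, then $\GK H=3$. In the remaining case Lemma \ref{grouplike} gives $H=R[t^{\pm1};\sigma]$, with $t$ group-like and $\sigma$ a Hopf automorphism. We consider the three types in turn.

\emph{Type (a).} Here $R=\kk\Gamma$ and $H=\kk[\Gamma\rtimes_\sigma\ZZ]$. Let $\Gamma=\ZZ^2$. If $\sigma$ is hyperbolic, then (ii) holds. If it is not, its eigenvalues are roots of unity, so some power of $\sigma$ is unipotent. Then $\Gamma\rtimes_\sigma\ZZ$ has a subgroup of finite index which is $\ZZ^3$ or a Heisenberg group, and $\GK H$ is $3$ or $4$.

Let $\Gamma=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. Its commutator subgroup $\langle a^2\rangle$ and its centre $\langle b^2\rangle$ are infinite cyclic, so $\sigma^2$ fixes both pointwise. Then $\langle a^2,b^2,t^2\rangle$ is an abelian subgroup of finite index, and $\GK H=3$.

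\emph{Type (b).} The automorphism $\sigma$ stabilizes the space of primitive elements, which is two-dimensional and generates $R$. So $\GK H=3$.

\emph{Type (c).} Write $R=\kk[g^{\pm1}][z;\tau,\delta]$. The units of $R$ are the nonzero scalar multiples of powers of $g$, so the group-like elements form the group $\langle g\rangle$. Hence $\sigma^2(g)=g$. Since $\sigma^2$ is an automorphism fixing $\kk[g^{\pm1}]$, the element $\sigma^2(z)$ has degree one in $z$ and its leading coefficient is a unit. Thus
$$\sigma^2(z)=\lambda g^mz+f,\qquad\lambda\in\kk^\times,\ m\in\ZZ,\ f\in\kk[g^{\pm1}].$$
Comparing coproducts gives $m=0$. So $\sigma^2$ stabilizes the span $V$ of $g$, $g^{-1}$, $z$ and $f$, and $\sigma$ stabilizes the generating subspace $V+\sigma(V)$. Therefore $\GK H=3$.
\end{proof}

An Euler characteristic argument removes the third alternative under a condition on projective modules.

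\begin{cor}\label{free}
Let $H$ be a twisted CY Hopf domain of dimension $d$ with $H^e$ Noetherian. Assume that finitely generated projective $H$-modules are stably free.
\begin{enumerate}
\item[(a)] If $d=2$, then $H$ is of type (a), (b) or (c) in Theorem \ref{GZ}.
\item[(b)] If $d=3$ and $H$ satisfies $(\natural)$, then either $H$ is affine of finite GK dimension, or $H\cong\kk[\ZZ^2\rtimes_M\ZZ]$ with $M$ hyperbolic.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems \ref{two} and \ref{three}, it suffices to prove $(\natural)$ for every Noetherian Hopf subalgebra $R\subseteq H$ of global dimension two. If $P$ is a finitely generated projective $R$-module, then $H\ot_RP$ is stably free. Hence
$$\dim_\kk\kk\ot_RP=\dim_{Q(H)}Q(H)\ot_RP=\dim_{Q(R)}Q(R)\ot_RP .$$
Apply this to the terms of a finite resolution of $\kk$ by finitely generated projective $R$-modules. Since $Q(R)$ is flat over $R$ and $Q(R)\ot_R\kk=0$, we obtain
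\begin{equation}\label{euler}
1-\dim\Ext^1_R(\kk,\kk)+\dim\Ext^2_R(\kk,\kk)=0 .
\end{equation}
So $\Ext^1_R(\kk,\kk)\neq0$.
\end{proof}

\begin{cor}
Let $H$ be a Hopf domain with $H^e$ Noetherian which satisfies $(\natural)$. If $H$ is CY of dimension two, then $H$ is commutative.
\end{cor}
\begin{proof}
By Theorem \ref{two}, $H$ is of type (a), (b) or (c). Each of these is obtained from $\kk$ by skew polynomial and skew Laurent extensions, so its finitely generated projective modules are stably free \cite[Ch. 12]{mr}. Thus (\ref{euler}) holds for $H$.

As $H$ is CY, the right module $\Ext^2_H(\kk,H)$ is trivial \cite[Thm. 2.3]{hvz}. Hence $\Ext^2_H(\kk,\kk)\cong\Ext^2_H(\kk,H)\ot_H\kk$ is one-dimensional, and (\ref{euler}) gives $\dim\Ext^1_H(\kk,\kk)=2$. So the abelianization of $H$ has GK dimension two. A proper quotient of a domain of GK dimension two has GK dimension at most one. Therefore $H$ equals its abelianization.
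\end{proof}

We end with examples of the cases in the proofs, and one which shows that a chain condition is needed.

\begin{eg}
Let $H=\mathcal O_q(SL_2)$, with its usual generators $a,b,c,d$, and let $\pi$ be the restriction to the diagonal torus. In the grading of Proposition \ref{dich} the generators have degrees $(1,1)$, $(1,-1)$, $(-1,1)$ and $(-1,-1)$. The grading has rank two, and the function field produced by Proposition \ref{curve} is $\kk(bc)$.
\end{eg}

\begin{eg}
For any $M\in GL_2(\ZZ)$, the group algebra $\kk[\ZZ^2\rtimes_M\ZZ]$ satisfies the hypotheses of Theorem \ref{three} and is fibred over $\kk\ZZ^2$. Its GK dimension is $3$ if $M$ has finite order, and is $4$ if $M$ has infinite order and is not hyperbolic. It has exponential growth if $M$ is hyperbolic. So case (ii) occurs, and in case (i) the GK dimension may exceed the CY dimension.
\end{eg}

\begin{eg}
The group algebra of the fundamental group of a closed orientable surface of genus at least two is a CY Hopf domain of dimension two. It satisfies $(\natural)$ and has exponential growth. So Theorem \ref{two} has no analogue for CY Hopf domains without a chain condition.
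\end{eg}

\end{document}
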